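\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools,geometry,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{mainsetup}[mainthm]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathscr{C}}\newcommand{\X}{\mathscr{X}}\newcommand{\N}{\mathscr{N}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cL}{\mathcal{L}}
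\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BE}{\mathbb{E}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BS}{\mathbb{S}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\KH}{\mathit{KH}}\newcommand{\KHe}{\KH^{\mathsf{ex}}}\newcommand{\KHs}{\KH^{\mathsf{sp}}}
\newcommand{\Kb}{\mathsf{K}^b}\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\xto}{\xrightarrow}\newcommand{\ol}{\overline}\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\df}{\mathsf{def}}\DeclareMathOperator{\Def}{\mathsf{Def}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}\DeclareMathOperator{\fpmod}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}\DeclareMathOperator{\Ac}{\mathsf{Ac}}
\DeclareMathOperator{\cocone}{\mathsf{CoCone}}\DeclareMathOperator{\Hom}{Hom}
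\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}\DeclareMathOperator{\map}{map}\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[An extriangulated resolution theorem in all degrees]{A resolution theorem for extriangulated categories in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa and Shah extended Grothendieck's Resolution Theorem for $K_0$ to extriangulated categories. We treat the corresponding problem for higher $K$-groups. First, we define Weibel's homotopy $K$-theory for every extriangulated category, using no enhancement, and prove that it satisfies the Resolution Theorem in all degrees. In particular, the homotopy $K$-theory of a stable $\infty$-category depends only on its triangulated homotopy category.

Second, we show that Quillen's $K_n$ has no such extension for any $n\geq1$. Third, we give a version of the theorem for $K_0$ that needs no closure hypotheses.

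As applications, we prove a localization theorem for arbitrary Verdier quotients and lift the index isomorphism of cluster tilting theory to an equivalence of spectra.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

The $K$-groups of an exact category can be computed on a resolving subcategory, provided that every object has a finite resolution by it. This is Quillen's Resolution Theorem \cite[\S4]{Qui73}, and its degree zero case is due to Grothendieck. Ogawa and Shah carried that case over to the extriangulated categories of Nakaoka--Palu \cite{NP19}. They proved in \cite[Thm.~A]{OS23} that $K_0(\X)\cong K_0(\C)$ in the following situation.

\begin{mainsetup}\label{A}
Let $(\C,\BE,\fs)$ be a skeletally small extriangulated category. Let $\X\sse\C$ be an additive subcategory that is closed under extensions and under cocones of deflations between its objects. Assume that every object of $\C$ has a finite $\X$-resolution.
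\end{mainsetup}

The subsequent work known to us goes in two directions. For extriangulated categories it stays in degree zero: the theorem is recovered by localization methods in \cite{OS24}, and Wang \cite{Wan25} computes $K_0(\C)$ from silting and cluster tilting subcategories. In higher degrees, Saunier \cite{Sau23} proved the Resolution Theorem for exact $\infty$-categories; see also \cite{SW25}. To apply it one must choose an enhancement of $\C$. An enhancement need not exist \cite{MSS07}, and Schlichting \cite{Sch02} showed that the $K$-groups depend on the choice. He also showed that no functor on triangulated categories both recovers Quillen's $K$-theory and satisfies localization. The history of this problem is surveyed in \cite{Nee05}.

Our first aim is to show that these obstacles disappear for Weibel's homotopy $K$-theory $\KH$. We write $\df\C$ for the abelian category of defects of $\C$ (see \S\ref{sec:defects}), and $\KHs(\C)$ for the homotopy $K$-theory of $\C$ with its split exact structure.

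\begin{mainthm}[Theorem~\ref{thm:existence}]\label{B}
There is a functor $\KHe$ from skeletally small extriangulated categories to spectra with the following properties.
\begin{enumerate}[\upshape(1)]
\item There is a natural fibre sequence $\KH(\df\C)\to\KHs(\C)\to\KHe(\C)$.
\item If $\C$ is the homotopy category of an exact $\infty$-category $\cE$, then $\KHe(\C)\simeq\KH(\cE)$.
\end{enumerate}
\end{mainthm}

Part (2) covers ordinary exact categories and stable $\infty$-categories. Thus two stable $\infty$-categories with triangle equivalent homotopy categories have equivalent homotopy $K$-theory spectra. Recall that $\KH$ agrees with $K$-theory for noetherian abelian categories (see \cite{Efi26}), and agrees with non-connective $K$-theory modulo $\ell$ for $\BZ[1/\ell]$-linear categories \cite{Tab17}. Our main result is the following.

\begin{mainthm}[Theorem~\ref{thm:resolution}]\label{C}
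In Setup~\ref{A}, the inclusion induces an equivalence of spectra $\KHe(\X)\simeq\KHe(\C)$, and hence an isomorphism of homotopy groups in every degree $n\in\BZ$.
\end{mainthm}

One would prefer such a theorem for Quillen's groups themselves. Our second aim is to show that this is impossible in every positive degree, whatever definition one adopts.

\begin{mainthm}[Theorem~\ref{thm:nogo}]\label{D}
Fix $n\geq1$. Let $\mathbf K$ be a functor from extriangulated categories, with isomorphism classes of exact functors, to abelian groups. If the restriction of $\mathbf K$ to exact categories is isomorphic to Quillen's $K_n$, then $\mathbf K(\X)\to\mathbf K(\C)$ fails to be injective for some pair as in Setup~\ref{A}.
\end{mainthm}

The group $\pi_0\KHe(\C)$ can differ from $K_0(\C)$, as happens already for rings. Our third aim is to strengthen \cite[Thm.~A]{OS23} for $K_0$ itself, by dropping both closure hypotheses.

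\begin{mainthm}[Theorem~\ref{thm:K0}]\label{E}
Let $\X\sse\C$ be any additive subcategory such that every object of $\C$ has a finite $\X$-resolution. Then $K_0(\C)$ is the quotient of $K_0^{\mathsf{sp}}(\X)$ by the Euler characteristics of the finite $\X$-resolutions of $0$.
\end{mainthm}

In \S\ref{sec:applications} we show that $\KHe$ sends every Verdier quotient to a fibre sequence. Hence the analogue for $\KH$ of Schlichting's non-existence theorem is false. We also extend the index isomorphism of \cite[\S5]{OS23} to all degrees.

The comparison of an exact category with its split structure by means of defects goes back to Auslander and Sherman; see \cite{Sch06,Nee21}. When an enhancement is given, a sequence as in Theorem~\ref{B}(1) follows from Efimov's theorem of the heart \cite{Efi26} and the truncation theorem of Land--Tamme \cite{LT19}. Both results are essential here. Our contribution to Theorem~\ref{B} is the construction of the first map without an enhancement. A morphism of defects lifts to a morphism of conflations, but not uniquely up to homotopy, so there is no evident functor $\Db(\df\C)\to\Kb(\C)$. We replace it by a roof of functors and prove that one leg is inverted by $\KH$. The use of a lax pullback in that proof is borrowed from \cite{LT19}.

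\medskip\noindent{\bf Notation and conventions.}
Apart from module categories, additive categories are skeletally small. Subcategories are full and closed under isomorphisms unless we say otherwise. Complexes are graded homologically. For an additive category $\cB$, we write $\Mod\cB$ for the contravariant additive functors to abelian groups and $\fpmod\cB$ for the finitely presented ones. The universal additive functor inverting a set $\Sigma$ of morphisms is denoted $\cB\to\cB[\Sigma^{-1}]$. The homotopy category of an $\infty$-category $\cB$ is $h\cB$, and $\map$ denotes a mapping spectrum.

\section{Extriangulated categories}

Throughout, $\C=(\C,\BE,\fs)$ is an extriangulated category \cite[Def.~2.12]{NP19}, and exact functors $(F,\phi)$ are as in \cite[Def.~2.32]{BTS21}. We write an $\fs$-triangle as
\[
T=(A\xto{f}B\xto{g}C,\ \delta),\qquad\delta\in\BE(C,A),
\]
and use primed letters for the data of $T'$. A \emph{morphism of $\fs$-triangles} $T\to T'$ is a chain map $(a,b,c)$ with $a_*\delta=c^*\delta'$. We use the following facts about an $\fs$-triangle $T$, and their duals.

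\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The sequence $\C(-,A)\to\C(-,B)\to\C(-,C)\to\BE(-,A)\to\BE(-,B)$ is exact \cite[Cor.~3.12]{NP19}.
\item\label{E2} Any pair $(a,c)$ with $a_*\delta=c^*\delta'$, and any pair $(b,c)$ with $cg=g'b$, extends to a morphism of $\fs$-triangles. This is part of the axioms.
\item\label{E3} If $r$ is the deflation of an $\fs$-triangle with extension $\gamma$ and last term $B$, then $gr$ is a deflation and $f^*\gamma$ is realized by a conflation $\cocone(r)\to\cocone(gr)\to A$. This is (ET4)$^{\mathrm{op}}$.
\item\label{E4} Given another conflation $A'\to B'\to C$, there are conflations $A'\to P\to B$ and $A\to P\to B'$ with a common middle term \cite[Prop.~3.15]{NP19}.
\item\label{E5} Let $c\colon C'\to C$ be a morphism and let $A\xto{f'}B'\xto{g'}C'$ realize $c^*\delta$. Then there is a morphism of $\fs$-triangles $(1,b,c)$ for which
\[
\bigl(B'\xto{\binom{b}{-g'}}B\oplus C'\xto{(g,\,c)}C,\ f'_*\delta\bigr)
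\]
is an $\fs$-triangle \cite[dual of Prop.~1.20]{LN19}.
\end{enumerate}

\subsection{Resolutions}

Let $\X\sse\C$ be additive. A \emph{finite $\X$-resolution} $X_\bullet$ of $C$ is a sequence of conflations $C_{i+1}\to X_i\to C_i$ for $i\geq0$, with $C_0=C$ and $X_i\in\X$, such that $C_i=X_i=0$ for large $i$. Its \emph{Euler characteristic} is $\chi(X_\bullet)=\sum_i(-1)^i[X_i]$ in the split Grothendieck group $K_0^{\mathsf{sp}}(\X)$.

\begin{lemma}\label{lem:horseshoe}
Let $A\xto{f}B\xto{g}C$ be a conflation, and let $p\colon P\to A$ and $r\colon R\to B$ be deflations. Then $(fp,r)\colon P\oplus R\to B$ is a deflation and there is a conflation
\[
\cocone(p)\to\cocone(fp,r)\to\cocone(gr).
\]
\end{lemma}
\begin{proof}
Let $\gamma$ be an extension with deflation $r$. By \ref{E5}, the morphism $(f,r)$ is a deflation whose cocone is the middle term of $f^*\gamma$. By \ref{E3}, this is $\cocone(gr)$. Now apply \ref{E3} to $(f,r)\circ(p\oplus1_R)$.
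\end{proof}

Put $\X_0=\X$, and let $\X_{i+1}$ consist of the objects $C$ admitting a conflation $Y\to X\to C$ with $Y\in\X_i$ and $X\in\X$. These subcategories form an increasing chain. The next lemma follows \cite[\S4]{Qui73}; extension-closure of $\X_i$ is also proved in \cite[\S4]{OS23}.

\begin{lemma}\label{lem:closure}
In Setup~\ref{A}, let $A\to B\to C$ be a conflation and let $i\geq0$.
\begin{enumerate}[\upshape(a)]
\item If $C\in\X_i$, then $A\in\X_i$ if and only if $B\in\X_i$.
\item If $B\in\X_i$ and $C\in\X_{i+1}$, then $A\in\X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) holds for $i=0$ by hypothesis. Assume it for $i$. To prove (b), choose a conflation $Y\to X\to C$ with $Y\in\X_i$ and $X\in\X$. By \ref{E4} there are conflations $Y\to P\to B$ and $A\to P\to X$. So (a) gives $P\in\X_i$, and then $A\in\X_i$.

It follows that, for any deflation $X\to D$ with $X\in\X$, we have $D\in\X_{i+1}$ if and only if the cocone lies in $\X_i$. Thus Lemma~\ref{lem:horseshoe}, with $P,R\in\X$, reduces (a) for $i+1$ to (a) for $i$.
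\end{proof}

\subsection{Defects}\label{sec:defects}

The \emph{defect} of $T$ is the module $M_T=\Cok\C(-,g)\cong\Ker\BE(-,f)$. The defects form a Serre subcategory of the coherent $\C$-modules \cite[Prop.~2.9]{Eno21}. In particular, they are closed under kernels, cokernels and extensions in $\Mod\C$. Yoneda's lemma gives
\begin{equation}\label{eq:hom}
\Hom(M_T,M_{T'})=\{\eta\in\BE(C,A')\mid g^*\eta=0\text{ and }f'_*\eta=0\}.
\end{equation}
We let $\cA=\df\C$ be the abelian category whose objects are the $\fs$-triangles and whose morphism groups are \eqref{eq:hom}. We identify its object $T$ with $M_T$ when convenient.

By \ref{E1} and its dual, every $\eta$ in \eqref{eq:hom} can be written both as $c^*\delta'$ and as $a_*\delta$. The composite of $\eta=c^*\delta'$ with $\eta'=a'_*\delta'$ is $c^*\eta'=a'_*\eta$, and the identity of $T$ is $\delta$.

Let $\Kb(\C)$ be the stable $\infty$-category of bounded complexes over $\C$, and regard $T$ as a complex in degrees $2,1,0$. Let $\cL$ be the additive $\infty$-category whose objects are the $\fs$-triangles and whose mapping spaces are those of $\Kb(\C)$. There are two additive functors
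\[
d_0,d_1\colon\cL\to\cA,\qquad d_0(a,b,c)=c^*\delta',\qquad d_1(a,b,c)=a_*\delta,
\]
both the identity on objects. Under the Yoneda embedding, $d_0$ is the homology functor $H_0$, while $H_1$ vanishes on $\cL$.

Let $\cS\sse\cL$ be the non-full additive subcategory with all objects and with those morphisms on which $d_0$ and $d_1$ agree. These are the morphisms of $\fs$-triangles. Write $d\colon\cS\to\cA$ for the common restriction. An \emph{exact triple} is a sequence $T'\to T\to T''$ in $\cS$, together with a null-homotopy of the composite, which is a fibre sequence in $\Kb(\C)$.

\begin{lemma}\label{lem:defects}
The following statements hold.
\begin{enumerate}[\upshape(1)]
\item The functor $d$ is full.
\item A morphism of $\cL$ killed by $d_0$ is homotopic to one of the form $(a,0,0)$.
\item The ideal $\Ker d_0\cap\Ker d_1$ of $h\cL$ has square zero.
\item The functor $d$ sends exact triples to short exact sequences, and every short exact sequence of $\cA$ arises in this way up to isomorphism.
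\end{enumerate}
\end{lemma}
\begin{proof}
(1): This follows from \ref{E2}.

(2): If $c^*\delta'=0$, then $c$ factors through $g'$, so a homotopy makes $c=0$. Then $g'b=0$, so $b$ factors through $f'$, and a second homotopy makes $b=0$.

(3): If also $a_*\delta=0$, then $a$ factors through $f$. So the morphism is homotopic to some $(0,b,0)$. Here $g'b=0$ and $bf=0$, so $b$ factors through $f'$ and through $g$. A composite of two such morphisms therefore factors through $g'f'=0$.

(4): The first claim follows from the long exact homology sequence. For the second, note that any subobject of $M_T$ in $\cA$ is generated by the class of a single morphism $c\colon C'\to C$. Let $T'$ realize $c^*\delta$, and let $T''$ be the $\fs$-triangle displayed in \ref{E5}. We have morphisms of $\fs$-triangles
\[
T'\xto{(1,\,b,\,c)}T\xto{(f',\,\binom10,\,1)}T''.
\]
The maps $1_{B'}$ and $\binom01\colon C'\to B\oplus C'$ form a null-homotopy of the composite. The induced map from the cone of $T'\to T$ to $T''$ is degreewise split surjective, with contractible kernel $A\xto{\cong}A$. So this is an exact triple, and the image of $M_{T'}$ is the given subobject.
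\end{proof}

The proof of (4) shows that the subobject of $M_T$ generated by $c$ is the defect of $c^*\delta$. Note also that an exact functor $(F,\phi)$ acts on $\fs$-triangles, on complexes and on the groups \eqref{eq:hom}, compatibly with $d_0$ and $d_1$. It preserves exact triples, so the induced functor on defects is exact by (4).

\section{Homotopy \texorpdfstring{$K$}{K}-theory}

For an additive $\infty$-category $\cB$, let $\Kb(\cB)$ be the stable subcategory generated by the representables in the $\infty$-category of additive functors from $\cB^{\mathrm{op}}$ to spectra. If $\cB$ is an ordinary category, this is the $\infty$-category of bounded complexes. A stable $\infty$-category generated by an additive subcategory $\cB$ with connective mapping spectra is equivalent to $\Kb(\cB)$. If $\sigma=(B'\to B\to B'')$ is a fibre sequence in $\cB$, then its total cofibre in $\Kb(\cB)$ is the discrete module
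\begin{equation}\label{eq:tot}
\tot\sigma=\Cok\bigl(h\cB(-,B)\to h\cB(-,B'')\bigr).
\end{equation}

Let $\cE$ be an exact $\infty$-category \cite{Bar15}. Let $\Ac(\cE)\sse\Kb(\cE)$ be the stable subcategory generated by the total cofibres of exact sequences, and put $\Db(\cE)=\Kb(\cE)/\Ac(\cE)$. By \cite{Kle22}, the functor $\cE\to\Db(\cE)$ is the universal exact functor to a stable $\infty$-category. It is fully faithful, reflects exactness and has extension-closed image. This makes $h\cE$ extriangulated.

The homotopy $K$-theory of a small stable $\infty$-category $\cW$ is
\[
\KH(\cW)=|K(\cW\otimes\operatorname{Perf}\BS[\Delta^\bullet])|,\qquad\BS[\Delta^n]=\BS[x_1,\dots,x_n],
\]
where $K$ is non-connective $K$-theory; see \cite{Efi26}. We put $\KHs(\cB)=\KH(\Kb\cB)$ and $\KH(\cE)=\KH(\Db\cE)$. A functor inverted by $\KH$ is called a \emph{$\KH$-equivalence}. We need the following properties.

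\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The functor $\KH$ preserves filtered colimits, inverts idempotent completion, and sends Verdier sequences $\cV\to\cW\to\cW/\cV$ to fibre sequences.
\item\label{K2} On rings, $\KH$ inverts $R\to R[t]$ and quotients by nilpotent ideals. If $R\to R'$ maps an ideal $J$ bijectively onto an ideal $J'$, then $\KH$ sends the square formed with $R/J\to R'/J'$ to a pullback \cite[\S IV.12]{Wei13}.
\item\label{K3} The map $\KHs(\cB)\to\KHs(h\cB)$ is an equivalence \cite[Prop.~3.14]{LT19}.
\item\label{K4} If $\cH'$ is the heart of a bounded $t$-structure on $\cW$, then $\Db(\cH')\to\cW$ is a $\KH$-equivalence. If $\cH\to\cH'$ is a fully faithful exact functor of abelian categories whose image generates $\cH'$ under extensions, then $\KH(\cH)\simeq\KH(\cH')$. These are the first two theorems of \cite{Efi26}.
\end{enumerate}

Statements about rings pass to additive categories by taking endomorphism rings and filtered colimits. Property \ref{K3} is stated in \cite{LT19} for connective $\BZ$-algebras, but the argument applies to any connective ring spectrum $R$, as follows. Non-positive $K$-groups depend only on $\pi_0$. Moreover $|\BS[\Delta^\bullet]|=0$, since $0=1$ in this ring, and so $|(\tau_{\geq1}R)[\Delta^\bullet]|=0$. Hence $|BGL(R[\Delta^\bullet])|\to|BGL((\pi_0R)[\Delta^\bullet])|$ is an equivalence, and it remains one after levelwise plus construction.

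\begin{lemma}\label{lem:weight}
Let $\Sigma$ be a set of morphisms in an additive $\infty$-category $\cB$, and let $\cV\sse\Kb(\cB)$ be the stable subcategory generated by their cones. Then $\Kb(\cB)/\cV\to\Kb((h\cB)[\Sigma^{-1}])$ is a $\KH$-equivalence.
\end{lemma}
\begin{proof}
By Bondarko--Sosnilo \cite[Thm.~0.1 and \S4]{BS}, the objects of $\cB$ have connective mapping spectra in the quotient, and they span a subcategory with homotopy category $(h\cB)[\Sigma^{-1}]$. They generate the quotient, so \ref{K3} applies.
\end{proof}

\begin{lemma}\label{lem:heart}
Let $\cV$ be a stable $\infty$-category generated by an additive subcategory $\cH$ with $\Hom(\cH,\cH[j])=0$ for $j<0$. Suppose that $\cH$ is abelian and that its short exact sequences are fibre sequences in $\cV$. Then $\Db(\cH)\to\cV$ is a $\KH$-equivalence.
\end{lemma}
\begin{proof}
We argue as in \cite[\S1.3]{BBD}, writing $*$ for extensions. The cone of a morphism in $\cH$ lies in $\cH[1]*\cH$. Together with the vanishing hypothesis, this gives $\cH*\cH[j]\sse\cH[j]*\cH$ for all $j\geq1$. Hence every object of $\cV$ lies in some $\cH'[m]*\dots*\cH'[-m]$, where $\cH'$ is the extension closure of $\cH$. So $\cH'$ is the heart of a bounded $t$-structure, and both parts of \ref{K4} apply.
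\end{proof}

In particular, \eqref{eq:tot} shows that $\Db(\df h\cE)\to\Ac(\cE)$ is a $\KH$-equivalence for any exact $\infty$-category $\cE$.

\section{Homotopy \texorpdfstring{$K$}{K}-theory of extriangulated categories}

We keep the notation $\cA$, $\cL$ and $\cS$ from \S\ref{sec:defects}.

\begin{construction}\label{con}
Extend $d_0$ and $d_1$ to exact functors $\Kb(\cL)\to\Kb(\cA)$. Let $\cP$ be the stable $\infty$-category of tuples
\[
(L,M,u_0,u_1),\qquad L\in\Kb(\cL),\quad M\in\Kb(\cA),\quad u_i\colon d_iL\to M.
\]
Its mapping spectra are the fibres of the maps
\begin{equation}\label{eq:map}
\begin{split}
\map(L,L')\oplus\map(M,M')&\longrightarrow\map(d_0L,M')\oplus\map(d_1L,M'),\\
(\varphi,m)&\longmapsto(u'_i\circ d_i\varphi-m\circ u_i)_{i=0,1}.
\end{split}
\end{equation}
There is an exact functor $w\colon\Kb(\cS)\to\cP$ given by $L\mapsto(L,dL,1,1)$. Let $\cW\sse\cP$ be the stable subcategory generated by the objects $w(T)$ for $\fs$-triangles $T$. Both $u_0$ and $u_1$ are equivalences on $\cW$. Let $\cV\sse\cW$ be the stable subcategory generated by the objects $w(\tot\sigma)$ for exact triples $\sigma$, and put $\Def\C=\cW/\cV$.

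The composite $\cW\to\Kb(\cL)\to\Kb(\C)$, whose second functor extends $\cL\to\Kb(\C)$, kills $\cV$. The projection $\cW\to\Kb(\cA)$ sends $\cV$ into $\Ac(\cA)$. We obtain a roof
\[
\Db(\df\C)\xleftarrow{\ q\ }\Def\C\xto{\ e\ }\Kb(\C).
\]
\end{construction}

\begin{definition}
The \emph{homotopy $K$-theory} $\KHe(\C)$ of $\C$ is the cofibre of $\KH(e)$.
\end{definition}

Construction~\ref{con} is functorial in exact functors. An isomorphism of exact functors gives a natural isomorphism on $\cL$ whose components lie in $\cS$, so isomorphic exact functors induce homotopic maps. If $\BE=0$, then $\Def\C=0$ and $\KHe(\C)=\KHs(\C)$.

\begin{theorem}\label{thm:existence}
The following statements hold.
\begin{enumerate}[\upshape(1)]
\item The functor $q$ is a $\KH$-equivalence. Hence there is a natural fibre sequence
\[
\KH(\df\C)\to\KHs(\C)\to\KHe(\C).
\]
\item For every small exact $\infty$-category $\cE$ there is an equivalence $\KHe(h\cE)\simeq\KH(\cE)$, natural in $\cE$ up to homotopy.
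\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:existence}}

We compare $\cW$ with $\Kb(\cA)$, and then $\cV$ with $\Ac(\cA)$.

\begin{proposition}\label{prop:W}
The projection $\cW\to\Kb(\cA)$ is a $\KH$-equivalence.
\end{proposition}
\begin{proof}
The projection $\cP\to\Kb(\cA)$ has a fully faithful left adjoint, and its kernel is $\Kb(\cL)$. By \ref{K1}, it suffices to show that the functor $\Kb(\cL)\to\cP/\cW$ given by $L\mapsto(L[-1],0,0,0)$ is a $\KH$-equivalence.

For an $\fs$-triangle $T$, put $T^\ell=(T[-1],0,0,0)$ and $T^r=(0,T,0,0)$. By \eqref{eq:map},
\begin{align*}
\map(T^\ell,U^\ell)&=\cL(T,U),&\map(T^\ell,U^r)&=\cA(T,U)^2,\\
\map(T^r,U^r)&=\cA(T,U),&\map(T^r,U^\ell)&=0.
\end{align*}
The composition rule is $m\circ(\eta_0,\eta_1)\circ\varphi=(m\eta_0\varphi_0,m\eta_1\varphi_1)$, where $\varphi_i=d_i\varphi$. These spectra are connective and the objects generate $\cP$. So $\cP=\Kb(\cM)$, where $\cM$ is their additive hull. Moreover, $w(T)$ is the cone of $s_T=(1,1)\colon T^\ell\to T^r$. By Lemma~\ref{lem:weight} and \ref{K3}, we must show that $\KHs$ inverts $h\cL\to(h\cM)[\{s_T\}^{-1}]$.

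We compute this localization. By Lemma~\ref{lem:defects}(1), the morphisms $\varphi_0-\varphi_1$ form an ideal $I$ of $\cA$. Adjoin a central variable $t$ to the morphism groups of $\cA$, and put
\[
\cR=\cA[t]\,/\,t(1-t)I[t].
\]
Define $\rho\colon h\cM\to\cR$ by $T^\ell,T^r\mapsto T$ and
\[
m\mapsto m,\qquad\varphi\mapsto(1-t)\varphi_0+t\varphi_1,\qquad(\eta_0,\eta_1)\mapsto(1-t)\eta_0+t\eta_1.
\]
This is a functor, because
\[
\bigl((1-t)\eta_0+t\eta_1\bigr)\bigl((1-t)\varphi_0+t\varphi_1\bigr)
=(1-t)\eta_0\varphi_0+t\eta_1\varphi_1-t(1-t)(\eta_0-\eta_1)(\varphi_0-\varphi_1).
\]
It sends each $s_T$ to the identity.

Conversely, consider an additive functor on $h\cM$ inverting all $s_T$, and use $s_T$ to identify the images of $T^\ell$ and $T^r$. Let $t$ be the image of $(0,1)$, so that $(1,0)$ has image $1-t$. In the target, the composition rule gives
\[
(\eta_0,\eta_1)=\eta_0(1-t)+\eta_1t,\qquad\varphi=\varphi_0(1-t)+\varphi_1t,\qquad t\varphi=\varphi_1t.
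\]
Taking for $\varphi$ a lift to $\cS$ of a morphism $m$ of $\cA$, we get $tm=mt$. Substituting the second equation into the third then gives $t(1-t)(\varphi_0-\varphi_1)=0$. So the functor factors uniquely through $\rho$. This identifies the localization with $\cR$.

It remains to treat $h\cL\to\cR$. This functor factors through the category $\cI$ with the same objects, whose morphisms are the pairs $(\eta_0,\eta_1)$ with $\eta_0-\eta_1\in I$. By Lemma~\ref{lem:defects}, the functor $(d_0,d_1)\colon h\cL\to\cI$ is full and its kernel has square zero. The functor $\cI\to\cR$ maps the ideal $I\times I$ bijectively onto the ideal $I[t]/t(1-t)I[t]$. On the quotients it induces $\cA/I\to(\cA/I)[t]$. So $\KHs$ inverts both functors by \ref{K2}.
\end{proof}

\begin{lemma}\label{lem:conservative}
The projection $\cW\to\Kb(\cA)$ is conservative.
\end{lemma}
\begin{proof}
It suffices to show that an object $L\in\Kb(\cL)$ with $d_0L=d_1L=0$ is zero. If not, shift $L$ so that it is connective and the $h\cL$-module $N=\pi_0L$ is non-zero. Put $J_i=\Ker d_i$. Since $d_i$ identifies $h\cL/J_i$ with $\cA$, we have $N/NJ_i=\pi_0(d_iL)=0$. Hence $N=N(J_0J_1)^2$, which vanishes by Lemma~\ref{lem:defects}(3).
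\end{proof}

\begin{proposition}\label{prop:V}
The projection $\cV\to\Ac(\cA)$ is a $\KH$-equivalence.
\end{proposition}
\begin{proof}
For an exact triple $\sigma=(T'\to T\to T'')$, let $D_\sigma\in\Kb(\cL)$ and $D_{d\sigma}\in\Kb(\cA)$ be the total cofibres of $\sigma$ and $d\sigma$. They are the discrete modules described in \eqref{eq:tot}, and $d_0D_\sigma=d_1D_\sigma=D_{d\sigma}$. We claim that
\begin{equation}\label{eq:unit}
d_0\colon D_\sigma(U)\longrightarrow D_{d\sigma}(U)
\end{equation}
is bijective for every $\fs$-triangle $U$. As $d_0$ is full, we only need to show that a morphism $\varphi\colon U\to T''$ with $d_0\varphi=0$ factors through $T$. By Lemma~\ref{lem:defects}(2), $\varphi$ factors through $Y[2]$ in $\Kb(\C)$ for some $Y\in\C$. Since $\Hom(Y[2],T'[1])=H_1\C(Y,T')=0$, the composite $U\to T''\to T'[1]$ vanishes. This proves the claim.

Let $\tau=(U'\to U\to U'')$ be another exact triple. The map \eqref{eq:unit} is the unit for extension and restriction of scalars along $d_0$. Hence
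\[
d_0\colon\Hom(D_\sigma,D_\tau)\longrightarrow\Hom(D_{d\sigma},D_{d\tau})
\]
is bijective. We check that $d_1$ induces the same map. Given $\mu\colon D_\sigma\to D_\tau$, the composite $T''\to D_\sigma\to D_\tau$ lifts to some $\varphi\colon T''\to U''$. By the claim for $\tau$, we may replace $\varphi$ by any morphism with the same image under $d_0$, so we may take $\varphi$ in $\cS$. Then $d_0\mu$ and $d_1\mu$ are both induced by $d\varphi$ on cokernels, and so they are equal.

Let $\cH\sse\cV$ consist of the objects $w(\tot\sigma)$. Mapping spectra between discrete modules have no positive homotopy groups. So \eqref{eq:map} shows that $\cH$ has no negative self-extensions, and that
\[
\Hom(w(\tot\sigma),w(\tot\tau))=\{(\mu,m)\mid d_0\mu=m=d_1\mu\}\cong\Hom(D_{d\sigma},D_{d\tau}).
\]
By Lemma~\ref{lem:defects}(4), the projection is therefore an equivalence from $\cH$ to the abelian category $\df\cA$. A short exact sequence in $\cH$ becomes a fibre sequence in $\Kb(\cA)$, so it is a fibre sequence by Lemma~\ref{lem:conservative}. Now apply Lemma~\ref{lem:heart} to $\cH\sse\cV$ and to $\df\cA\sse\Ac(\cA)$.
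\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
(1): Combine Propositions~\ref{prop:W} and~\ref{prop:V} with \ref{K1}.

(2): Put $\C=h\cE$, and lift each $\fs$-triangle $T$ to an exact sequence $\widetilde T$ in $\cE$. The exact functor $\iota\colon\cA\to\Kb(\cE)$ given by $T\mapsto M_T\simeq\tot\widetilde T$ induces a $\KH$-equivalence $\Db(\cA)\to\Ac(\cE)$. The functor $\pi\colon\Kb(\cE)\to\Kb(\C)$ is a $\KH$-equivalence by \ref{K3}. So $\KH(\cE)$ is the cofibre of the map $\KH(\cA)\to\KHs(\C)$ induced by $\pi\iota$.

Since $\pi(\tot\widetilde T)$ is the complex $T$, the functor $\pi\iota$ lifts to a functor $z\colon\cA\to\cL$ that is the identity on objects. Let $\eta=c^*\delta'\colon T\to T'$ be a morphism of $\cA$. Then $cg$ factors through $g'$, and passing to fibres gives a morphism of exact sequences $\widetilde T\to\widetilde T'$. It induces $\eta$ on total cofibres, and its image in $\C$ is a morphism of $\fs$-triangles $(a,b,c)$. Hence $z(\eta)=(a,b,c)$. Thus $z$ lands in $\cS$ and $dz$ is the identity.

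Because $\pi\iota$ is exact, $z$ sends short exact sequences to exact triples. So $wz$ induces a functor $\Db(\cA)\to\Def\C$. This is a section of $q$, hence a $\KH$-equivalence, and its composite with $e$ is induced by $\pi\iota$. Therefore $\KH(\cE)\simeq\KHe(\C)$.

Finally, apply the preceding argument to $\eta=1_T$ and two different lifts of $T$. It shows that the two identifications of $\pi\iota(T)$ with $T$ differ by an automorphism in $\cS$ that $d$ sends to the identity. So $wz$ is independent of the lifts, up to equivalence over $\Kb(\C)$. Exact functors send lifts to lifts, which gives naturality.
\end{proof}

\section{The resolution theorem in all degrees}

An extension-closed subcategory $\X\sse\C$ always carries the restricted extriangulated structure.

\begin{theorem}\label{thm:resolution}
In Setup~\ref{A}, the map $\KHe(\X)\to\KHe(\C)$ is an equivalence.
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:resolution}}

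We deduce the theorem from a fibre sequence that will be used again in \S\ref{sec:applications}.

\begin{setup}\label{setup:special}
Let $\X\sse\C$ be extension-closed. Call an $\fs$-triangle \emph{special} if its first term lies in $\X$, and let $\Sigma$ be the set of deflations of special $\fs$-triangles. Assume that every $\delta\in\BE(C,A)$ has the form $a_*\varepsilon$ with $\varepsilon\in\BE(C,X)$ and $X\in\X$. Let $\ol\C$ be the quotient of $\C$ by the morphisms factoring through $\X$, and denote images in $\ol\C$ by a bar.
\end{setup}

\begin{lemma}\label{lem:Lambda}
In Setup~\ref{setup:special}, the following statements hold.
\begin{enumerate}[\upshape(1)]
\item All morphisms in $\Sigma$, and all inflations, become monomorphisms in $\ol\C$.
\item There is an exact functor $\Lambda\colon\Db(\cA)\to\Kb(\ol\C)$ with $\Lambda(d_0T)\simeq\ol T$, naturally in $T\in\cL$. The functor $\Lambda q$ is equivalent to $e$ followed by $\Kb(\C)\to\Kb(\ol\C)$.
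\end{enumerate}
\end{lemma}
\begin{proof}
(1): Let $T$ be special, and suppose $gu=vv'$ with $v\colon X\to C$ and $X\in\X$. By \ref{E5} there is a conflation $B'\to B\oplus X\xto{(g,v)}C$, where $B'$ is the middle term of $v^*\delta$ and so lies in $\X$. The morphism $\binom{u}{-v'}$ factors through $B'$, so $\ol u=0$.

For an arbitrary $T$, write $\delta=a_*\varepsilon$ as in Setup~\ref{setup:special}. The dual of \ref{E5} gives a morphism in $\Sigma$ of the form $(f,b)\colon A\oplus B_1\to B$. Hence $\ol f$ is monic.

(2): Put $\Lambda(M)=\tau_{\leq1}(M\otimes^{\mathbf L}_\C\ol\C)$, in the derived $\infty$-category of $\Mod\ol\C$. The fibre of the natural map $\C(-,T)\to M_T$ is $2$-connective, and $H_2(\ol T)=0$ by (1). So $\ol T\simeq\tau_{\leq1}\ol T\simeq\Lambda(d_0T)$ naturally. Thus $\Lambda$ takes $\cA$ into $\Kb(\ol\C)$. It is exact by Lemma~\ref{lem:defects}(4), so it extends to $\Db(\cA)$. The last claim holds because $u_0$ is an equivalence on $\cW$.
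\end{proof}

By \eqref{eq:hom}, the exact functor $\df\X\to\cA$ is fully faithful. Let $\cU\sse\Db(\cA)$ be the stable subcategory generated by its image. Note that $\Lambda$ kills $\cU$.

\begin{lemma}\label{lem:ff}
The induced functor $\Db(\cA)/\cU\to\Kb(\ol\C)$ is fully faithful. Its image is the stable subcategory generated by the cones of $\ol g$ for $g\in\Sigma$.
\end{lemma}
\begin{proof}
Every defect is a quotient of a special one, by Setup~\ref{setup:special} and \ref{E2}. A subobject of a special defect is the defect of a pulled back extension, so it is special. Hence the special defects generate $\Db(\cA)$. In particular, the second assertion follows from the first.

Fix a special $\fs$-triangle $U$, with extension $\varepsilon$ and deflation $p\colon B_U\to C_U$. For $v\colon X\to C_U$ with $X\in\X$, let $M_v\sse M_U$ be the subobject generated by $v$. It is the defect of $v^*\varepsilon$, so it lies in $\df\X$. These subobjects form a directed system, and
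\[
N\coloneqq\colim_vM_U/M_v=\Cok\ol\C(-,\ol p)\simeq\Lambda M_U,
\]
where the last step uses Lemma~\ref{lem:Lambda}. For $Z\in\Db(\cA)$ put
\[
E^j(Z)=\colim_v\Hom(Z,(M_U/M_v)[j]),\qquad G^j(Z)=\Hom(\Lambda Z,\Lambda M_U[j]).
\]
Since $\Lambda M_v=0$, the functor $\Lambda$ induces a morphism of cohomological functors $E^*\to G^*$. We claim that it is an isomorphism. It suffices to check this on $\cA$.

For an $\fs$-triangle $T$, the groups $G^*(M_T)$ are the cohomology of the complex
\[
N(C)\to N(B)\to N(A),
\]
placed in cohomological degrees $0,1,2$. So both functors vanish on $\cA$ in negative degrees. In degree $0$, both are $\Hom(M_T,N)$, and the comparison map is the identity because $H_0\Lambda=-\otimes_\C\ol\C$. By dimension shifting, it now suffices to show that every class of positive degree, in either functor, is killed by pulling back along an epimorphism of $\cA$.

This is clear for $E^j$. It holds for $G^2$, which vanishes on special defects because $N(\X)=0$. Finally, $\C(-,T)$ is the beginning of a projective resolution of $M_T$, so
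\[
G^1(M_T)=\Ext^1_{\Mod\C}(M_T,N)=\colim_v\Ext^1_{\Mod\C}(M_T,M_U/M_v).
\]
As $\cA$ is extension-closed in $\Mod\C$, these classes are also killed by epimorphisms of $\cA$. This proves the claim.

The maps $M_U\to M_U/M_v$ are invertible modulo $\cU$. Letting $Z'\to Z$ range over the morphisms with cone in $\cU$, and interchanging colimits, we get
\[
\Hom_{\Db(\cA)/\cU}(Z,M_U)=\colim_{Z'\to Z}E^0(Z')=\colim_{Z'\to Z}G^0(Z')=G^0(Z).
\]
Since the objects $M_U$ generate, the functor is fully faithful.
\end{proof}

\begin{proposition}\label{prop:fibre}
In Setup~\ref{setup:special}, there is a fibre sequence
\[
\KHe(\X)\to\KHe(\C)\to\KHs(\C[\Sigma^{-1}]).
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:Lambda} gives a commutative diagram whose rows compose to zero:
\[
\begin{tikzcd}
\Def\X\arrow{r}\arrow{d}{e}&\Def\C\arrow{r}{\Lambda q}\arrow{d}{e}&\operatorname{Im}\Lambda\arrow[hook]{d}\\
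\Kb(\X)\arrow{r}&\Kb(\C)\arrow{r}&\Kb(\ol\C).
\end{tikzcd}
\]
By Theorem~\ref{thm:existence}(1) and Lemma~\ref{lem:heart}, the functors $\Def\X\to\cU$ and $\Def\C\to\Db(\cA)$ are $\KH$-equivalences. So $\KH$ sends the top row to a fibre sequence, by Lemma~\ref{lem:ff}. The same holds for the bottom row, by Lemma~\ref{lem:weight} applied to the morphisms $X\to0$ with $X\in\X$. These morphisms lie in $\Sigma$, so $\ol\C[\Sigma^{-1}]=\C[\Sigma^{-1}]$. By Lemmas~\ref{lem:ff} and~\ref{lem:weight}, the right-hand column has cofibre $\KHs(\C[\Sigma^{-1}])$ after applying $\KH$. Now take cofibres of the columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Each $\X_i$ is extension-closed by Lemma~\ref{lem:closure}(a). We check that the pair $\X_i\sse\X_{i+1}$ satisfies Setup~\ref{setup:special}. Given an $\fs$-triangle $T$ in $\X_{i+1}$, choose a deflation $p\colon X\to B$ with $X\in\X$. The cocone of $gp$ lies in $\X_i$ by Lemma~\ref{lem:closure}(b). By \ref{E2}, the pair $(p,1_C)$ extends to a morphism of $\fs$-triangles, which writes $\delta$ in the required form.

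Every $C\in\X_{i+1}$ is joined to $0$ by morphisms $C\leftarrow X\to0$ in $\Sigma$. So $\X_{i+1}[\Sigma^{-1}]=0$, and $\KHe(\X_i)\simeq\KHe(\X_{i+1})$ by Proposition~\ref{prop:fibre}. Finally, $\C=\bigcup_i\X_i$ and $\df\C=\bigcup_i\df\X_i$. Hence $\KHe(\C)\simeq\colim_i\KHe(\X_i)$ by Theorem~\ref{thm:existence}(1) and \ref{K1}.
\end{proof}

\subsection{Grothendieck groups without closure hypotheses}

Recall that $K_0(\C)$ is generated by the isomorphism classes of objects, subject to $[B]=[A]+[C]$ for each conflation $A\to B\to C$.

\begin{theorem}\label{thm:K0}
Let $\X\sse\C$ be an additive subcategory such that every object has a finite $\X$-resolution. Then the inclusion induces an isomorphism
\[
K_0^{\mathsf{sp}}(\X)\big/\langle\chi(X_\bullet)\mid X_\bullet\text{ is a finite $\X$-resolution of }0\rangle\xto{\ \cong\ }K_0(\C).
\]
The inverse sends $[C]$ to the Euler characteristic of any finite $\X$-resolution of $C$.
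\end{theorem}
\begin{proof}
Consider two conflations $A\xto{f}B\to C$ and $A'\xto{f'}B\to C'$ with the same middle term, and finite resolutions $P_\bullet$ of $A$ and $P'_\bullet$ of $A'$. We claim that there are finite resolutions $Q_\bullet$, $R_\bullet$, $R'_\bullet$ of $B$, $C$, $C'$ with
\begin{equation}\label{eq:euler}
\chi(P_\bullet)+\chi(R_\bullet)=\chi(Q_\bullet)=\chi(P'_\bullet)+\chi(R'_\bullet).
\end{equation}
We induct on the least $m$ such that the conflations of both given resolutions are zero from index $m$ on. If $m=0$, then $C\cong B\cong C'$, and we use one resolution for all three.

Otherwise, let $p\colon P_0\to A$ and $p'\colon P'_0\to A'$ be the first deflations, with cocones $A_1$ and $A'_1$. Choose a deflation $s\colon S\to B$ with $S\in\X$, and put
\[
Q_0=P_0\oplus P'_0\oplus S,\qquad R_0=P'_0\oplus S,\qquad R'_0=P_0\oplus S.
\]
By \ref{E5}, both $(f'p',s)\colon R_0\to B$ and $(fp,s)\colon R'_0\to B$ are deflations. Lemma~\ref{lem:horseshoe} gives conflations $A_1\to B_1\to C_1$ and $A'_1\to B_1\to C'_1$. Here $C_1$ and $C'_1$ are the cocones of $R_0\to C$ and $R'_0\to C'$, and in both cases $B_1$ is the cocone of $(fp,f'p',s)\colon Q_0\to B$. The inductive hypothesis now proves the claim.

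Let $G$ be the quotient group in the statement. Taking $A=A'=B$ and $C=C'=0$ in \eqref{eq:euler} shows that all finite resolutions of an object have the same Euler characteristic in $G$. Taking the two conflations equal shows that this class is additive on conflations. We obtain a homomorphism $K_0(\C)\to G$. It is inverse to the natural map, because $[C]$ equals the Euler characteristic of any of its resolutions in $K_0(\C)$.
\end{proof}

\begin{remark}
In Setup~\ref{A}, every object $C_i$ in a resolution of $0$ lies in $\X$, by induction on $i$. The relations in Theorem~\ref{thm:K0} then hold in $K_0(\X)$, and we recover \cite[Thm.~A]{OS23}. The theorem also applies directly to a cluster tilting subcategory of a triangulated category, which need not be closed under cocones. In contrast to \cite{Wan25}, it assumes no rigidity.
\end{remark}

\section{The obstruction for Quillen's \texorpdfstring{$K$}{K}-groups}

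\begin{setup}\label{setup:nogo}
Fix $n\geq1$. Let $k=\BQ(x_1,\dots,x_n)$, with the derivation $\partial=x_1\,\partial/\partial x_1$, and let $R=k[\epsilon]/(\epsilon^2)$. Let $\C$ be the extension-closed subcategory of $h\Kb(\proj R)$ formed by the complexes $C_1\to C_0$. Let $\X=\proj R$, placed in degree $0$.
\end{setup}

This pair satisfies Setup~\ref{A}. Indeed, $\X$ is closed under summands, $\BE(\X,\C)=0$, and every object has a conflation $C_1\to C_0\to C$.

\begin{theorem}\label{thm:nogo}
Let $\mathbf K$ be as in Theorem~\ref{D}. In Setup~\ref{setup:nogo}, the map $K_n(R)\cong\mathbf K(\X)\to\mathbf K(\C)$ kills the non-zero symbol $\{1+\epsilon,x_2,\dots,x_n\}$.
\end{theorem}

Every object of $\C$ is a direct sum of copies of $R$, $R[1]$ and $Z=(R\xto{\epsilon}R)$. We work with the skeleton of such sums. Writing chain maps as pairs $(r_1,r_0)$, we have
\[
\End_\C(Z)=k\oplus k\omega,\qquad\omega=(0,\epsilon)=(-\epsilon,0).
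\]
Using these two representatives, one sees that $\omega$ composes to zero, on either side, with every non-invertible morphism between indecomposables. Since $\BE(C,A)$ is a quotient of $\Hom_R(C_1,A_0)$, they also show that $\omega$ acts as zero on $\BE$ in both variables.

The morphism $\omega$ is the familiar reason that determinants are not multiplicative on triangles; compare \cite{MTW15}. We use it to build an exact functor. Exotic triangle functors of a different kind, which alter the connecting isomorphism, appear in \cite{HXZ26}.

\begin{lemma}\label{lem:Phi}
There is an exact functor $\Phi\colon\C\to\C$ that fixes all objects and satisfies $\Phi(\lambda1_Z)=\lambda1_Z+\partial(\lambda)\omega$ for $\lambda\in k$.
\end{lemma}
\begin{proof}
On $\End(Z)$, put $\Phi(\lambda+\mu\omega)=\lambda+(\mu+\partial\lambda)\omega$. Let $\Phi$ be the identity on all other morphism groups between indecomposables, and extend it to matrices. The Leibniz rule and the properties of $\omega$ show that $\Phi$ is an additive functor, and that the identity $\BE(C,A)\to\BE(\Phi C,\Phi A)$ is natural. We must check that $\Phi$ preserves realizations. By naturality, we may change $\delta\in\BE(C,A)$ by automorphisms of $A$ and $C$.

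Represent $\delta$ by a matrix $C_1\to A_0$. An automorphism of $A_0$ extends to $A$ whenever its reduction modulo $\epsilon$ preserves the subspace belonging to the summands $Z$. An automorphism of $C_1$ extends to $C$ whenever its reduction preserves the subspace belonging to the summands $R[1]$. After ordering the bases suitably, we may therefore multiply $\delta$ on either side by any invertible matrix that is upper triangular modulo $\epsilon$.

By Gaussian elimination with triangular matrices, we can make $\delta$ congruent modulo $\epsilon$ to a partial permutation matrix $\pi$. We have
\[
(1+\epsilon u)\delta(1+\epsilon v)=\delta+\epsilon(u\pi+\pi v),
\]
so we can arrange that $\delta=\pi+\epsilon\nu$, with $\nu$ supported on the rows and columns where $\pi$ vanishes. Elimination on those rows and columns makes $\nu$ a partial permutation matrix as well.

Now $\delta$ comes from the analogue of $\C$ over $\BQ[\epsilon]$. Realize it there, and decompose the middle term there. All matrices in the resulting conflation are defined over $\BQ[\epsilon]$, so $\Phi$ fixes it.
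\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $\cE$ be the category of complexes $C_1\to C_0$ over $\proj R$ and chain maps, with the degreewise split exact structure. Let $\rho\colon\cE\to\C$ be the canonical exact functor. By Quillen's additivity theorem \cite[\S3]{Qui73}, taking the two terms gives $K_n(\cE)\cong K_n(R)^2$.

Define ring homomorphisms $j,j'\colon k\to R$ by $j(\lambda)=\lambda$ and $j'(\lambda)=\lambda+\partial(\lambda)\epsilon$. Consider the three exact functors $\proj k\to\cE$ determined by
\begin{align*}
\zeta_0&\colon k\mapsto(R\xto{1}R),&\lambda&\mapsto(j\lambda,j\lambda),\\
\zeta&\colon k\mapsto Z,&\lambda&\mapsto(j\lambda,j\lambda),\\
\zeta'&\colon k\mapsto Z,&\lambda&\mapsto(j\lambda,j'\lambda).
\end{align*}
By additivity, $\zeta$ and $\zeta_0$ induce the same map on $K_n$. Since $\rho\zeta_0$ factors through the zero category up to isomorphism, we get $\mathbf K(\rho\zeta)=0$. By Lemma~\ref{lem:Phi} we have $\rho\zeta'\cong\Phi\rho\zeta$, so $\mathbf K(\rho\zeta')=0$ as well.

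By additivity again, $\zeta'_*-\zeta_*$ is $j'_*-j_*$ followed by $K_n(\X)\to K_n(\cE)$. Hence $\mathbf K(\X)\to\mathbf K(\C)$ kills
\[
(j'_*-j_*)\{x_1,\dots,x_n\}=\{1+\epsilon,x_2,\dots,x_n\}.
\]
The Dennis trace $K_n(R)\to HH_n(R)\to\Omega^n_R$ (see \cite[\S V.11]{Wei13}) sends this symbol to a non-zero rational multiple of
\[
\frac{d\epsilon}{1+\epsilon}\wedge\frac{dx_2}{x_2}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
This form is non-zero, since $d\epsilon,dx_1,\dots,dx_n$ is a basis of $\Omega^1_R\otimes_Rk$.
\end{proof}

\section{Applications to triangulated categories}\label{sec:applications}

Both applications use relative structures. An additive subfunctor $\BF\sse\BE$ is \emph{closed} if its deflations are closed under composition. It then defines an extriangulated category $\C_\BF=(\C,\BF,\fs|_\BF)$ \cite[Prop.~3.16]{HLN21}, and $\df\C_\BF$ is a Serre subcategory of $\df\C$ \cite[Thm.~B]{Eno21}.

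\begin{proposition}\label{prop:relative}
For a closed subfunctor $\BF\sse\BE$, there is a natural fibre sequence
\[
\KH(\df\C/\df\C_\BF)\to\KHe(\C_\BF)\to\KHe(\C).
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:existence}(1), the fibre of the second map is the cofibre of $\KH(\df\C_\BF)\to\KH(\df\C)$. For any Serre subcategory $\cA_0\sse\cA$, the quotient of $\Db(\cA)$ by the complexes with homology in $\cA_0$ is $\Db(\cA/\cA_0)$ \cite[Thm.~3.2]{Miy91}. Now use Lemma~\ref{lem:heart} and \ref{K1}.
\end{proof}

\subsection{Verdier quotients}

\begin{theorem}
Let $\N$ be a thick subcategory of a skeletally small triangulated category $\C$. Then
\[
\KHe(\N)\to\KHe(\C)\to\KHe(\C/\N)
\]
is a fibre sequence.
\end{theorem}
\begin{proof}
Let $\BF(C,A)\sse\C(C,A[1])$ consist of the morphisms that factor through $\N$. The $\BF$-deflations are the morphisms that become split epimorphisms in $\C/\N$, so $\BF$ is closed. The pair $\N\sse\C_\BF$ satisfies Setup~\ref{setup:special}, and $\Sigma$ consists of all morphisms with cone in $\N$. So the left square below is a pushout by Proposition~\ref{prop:fibre}.
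\[
\begin{tikzcd}
\KHe(\N)\arrow{r}\arrow{d}&\KHe(\C_\BF)\arrow{r}\arrow{d}&\KHe(\C)\arrow{d}\\
0\arrow{r}&\KHs(\C/\N)\arrow{r}&\KHe(\C/\N)
\end{tikzcd}
\]
By Proposition~\ref{prop:relative}, the right square is a pushout provided that $\df\C/\df\C_\BF\to\df(\C/\N)$ is an equivalence. Now $\df\C=\fpmod\C$, and exact functors from it to abelian categories correspond to homological functors $H$ on $\C$ \cite[\S5.1]{Nee01}. The exact functor attached to $H$ sends $M_T$ to the image of $H(\delta)$. So it kills $\df\C_\BF$ exactly when $H(\N)=0$. Thus the two abelian categories have the same universal property.
\end{proof}

\subsection{The index}

Let $\X$ be an $n$-cluster tilting subcategory of a skeletally small, idempotent complete, triangulated category $\C$, where $n\geq2$. As in \cite{OS23}, let $\C^\X_R$ be the relative structure given by the extensions $\delta$ with $x^*\delta=0$ for all morphisms $x$ with source in $\X$. The index is the inverse of the isomorphism $K_0^{\mathsf{sp}}(\X)\to K_0(\C^\X_R)$, and it leads to a right exact sequence $K_0(\fpmod\X)\to K_0^{\mathsf{sp}}(\X)\to K_0(\C)\to0$ \cite[\S5]{OS23}. Both statements have versions in all degrees.

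\begin{corollary}
The inclusion induces an equivalence $\KHs(\X)\simeq\KHe(\C^\X_R)$, and there is a fibre sequence
\[
\KH(\fpmod\X)\to\KHs(\X)\to\KHe(\C).
\]
\end{corollary}
\begin{proof}
The subcategory $\X$ is closed under summands, and its objects are projective in $\C^\X_R$. Every object has a finite $\X$-resolution in $\C^\X_R$ \cite[\S4]{OS23}. So Theorem~\ref{thm:resolution} gives the equivalence.

Since $\X$ is contravariantly finite, restriction defines an exact functor $\fpmod\C\to\fpmod\X$. It has a fully faithful left adjoint, so it is a Serre quotient functor. Its kernel is $\df\C^\X_R$. Now apply Proposition~\ref{prop:relative}.
\end{proof}

\end{document}
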